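\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,booktabs,algorithm,algpseudocode}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wb}{w_{\rm b}}
\newcommand{\st}{s_{\rm t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\sloppy
\title{Bin Packing with Perfect Conflict Graphs: A 2.27-Approximation and a Lower Bound above 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\em bin packing with conflicts} (BPC), items with sizes in $[0,1]$ must be packed in as few unit bins as possible, and no bin may hold two items that are adjacent in a given graph $G$. For perfect graphs the best published approximation ratio is $2.445$, and the best published lower bound is $3/2$. A natural question is whether ratio $2$ can be achieved, paying once for the colors and once for the sizes.

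We show that it cannot. No ratio below $2+\frac{1}{2e}\approx 2.184$ is possible, even asymptotically, unless 3SAT can be solved in time $2^{O(n^\beta)}$ for some $\beta<1$. On the positive side, we give a deterministic polynomial-time algorithm that uses at most $1.27\cdot\OPT+\chi(G)$ bins. This is a $2.27$-approximation for perfect graphs, and it lowers the asymptotic ratio for bipartite graphs from $1.391$ to $1.27$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of {\em bin packing with conflicts (BPC)} has a set $I$ of items, a size $s(\ell)\in[0,1]$ for each item, and a conflict graph $G$ on $I$. A set of items is {\em feasible} if it is independent in $G$ and its total size is at most $1$. We seek a partition of $I$ into the fewest feasible sets, called {\em bins}, and denote their number by $\OPT$. The problem contains graph coloring, so it is usually studied on graphs that can be colored efficiently. The central class is that of perfect graphs~\cite{JO97,EL08,DS23}.

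A polynomial-time algorithm is an {\em absolute} $\alpha$-approximation if it always uses at most $\alpha\cdot\OPT$ bins. It is an {\em asymptotic} $\alpha$-approximation if it uses at most $\alpha\cdot\OPT+o(\OPT)$ bins.

The main theorem of Doron-Arad and Shachnai~\cite{DS23} gives a $2.445$-approximation for perfect graphs and an asymptotic $1.391$-approximation for bipartite graphs. When all sizes are very small, packing each color class separately takes about $\chi(G)+s(I)\le 2\cdot\OPT$ bins. Items that are not small can be enumerated within a bin. It is therefore natural to ask whether BPC on perfect graphs has a $2$-approximation.

\begin{table}[h]
\centering
\small
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{\bf Absolute} & \multicolumn{2}{c}{\bf Asymptotic}\\
\cmidrule(rl){2-3}\cmidrule(rl){4-5}
& Lower & Upper & Lower & Upper\\
\midrule
Perfect & $\mathbf{2+\frac1{2e}}$ ($\frac32$) & $\mathbf{2.27}$ ($2.445$ \cite{DS23}) & $\mathbf{2+\frac1{2e}}$ ($\frac32$ \cite{DS23}) & $\mathbf{2.27}$ ($2.445$ \cite{DS23})\\[1ex]
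Chordal & $\frac32$ & $\mathbf{2.27}$ ($\frac73$ \cite{EL08}) & $c>1$ \cite{DS23} & $\mathbf{2.27}$ ($\frac73$ \cite{EL08})\\[1ex]
Bipartite & $\frac32$ & $\frac53$ \cite{DS23,HZDCX25} & $c>1$ \cite{DS23} & $\mathbf{1.27}$ ($1.391$ \cite{DS23})\\
\bottomrule
\end{tabular}
\smallskip
\caption{Bounds for BPC. New bounds are in boldface, with the previous ones in parentheses. The absolute bound $\frac32$ is inherited from bin packing.}
\label{table:results}
\end{table}

The answer is negative, unless 3SAT formulas of length $n$ can be decided in time $2^{O(n^\beta)}$ for some constant $\beta<1$. Barring such an algorithm, we rule out every asymptotic ratio below $2+\frac1{2e}$ (Theorem~\ref{thm:hard}). This assumption is weaker than the Exponential Time Hypothesis~\cite{IP01}, as it is compatible with a $2^{o(n)}$-time algorithm for 3SAT. See~\cite{SH26} for other lower bounds of this kind.

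We also improve both parts of the main theorem of~\cite{DS23}, by an algorithm that uses at most $1.27\cdot\OPT+\chi(G)$ bins (Theorem~\ref{thm:alg}). Together, the two results place the best ratio for perfect graphs between $2.183$ and $2.27$. We do not determine its exact value. The bounds are collected in Table~\ref{table:results}, and earlier work is reviewed in Appendix~\ref{sec:related}.

\smallskip
\noindent{\bf Techniques:} We follow the outline of~\cite{DS23}: fill some bins by solving a maximization problem, and pack the other items color by color. The weights of Epstein and Levin~\cite{EL08} measure the cost of the last step, so we maximize weight. We use two local searches. The first fills the bins of the large items, using a potential in the style of Filmus and Ward~\cite{FW12}. The second opens further bins whose weight exceeds their cost. Its potential is related to that of Hart and Mas-Colell~\cite{HM89}, and it inserts one or two bins at a time, as Gupta, Lee and Li~\cite{GLL23} do for set cover.

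In the hard instances, the optimum places in each bin a large item, tiny items of total size almost $\frac12$, and items of size zero. An efficient algorithm suffers two losses. It leaves out a $\frac1e$ fraction of the tiny items, as in maximum coverage~\cite{F98,CGKLL19}. It also needs a second set of bins for the items of size zero. The difficulty is to make these losses add up while the graph stays perfect. For this we hide the correct partition of the tiny items in a low-degree code~\cite{BGHMRS15}, which we analyze by a fourth moment argument of the type used in~\cite{DKKMS18,EKL23}.

\smallskip
\noindent{\bf Organization:} Section~\ref{sec:prelim} fixes notation and two subroutines. Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:hard} the reduction. Section~\ref{sec:discussion} lists open problems. Full proofs appear in Appendices~\ref{app:prelim}--\ref{app:hard}.

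\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$ and $x^+=\max\{x,0\}$. Functions on items are extended to sets by summation. Logarithms are to base $2$.

\smallskip
\noindent{\bf Perfect Graphs:} A graph is {\em perfect} if the chromatic number $\chi$ equals the clique number $\omega$ in each of its induced subgraphs. From now on all conflict graphs are perfect.

\begin{lemma}[\cite{GLS}]
\label{lem:gls}
In a perfect graph, an optimal coloring and an independent set of maximum weight can be found in polynomial time.
\end{lemma}

\noindent{\bf Classes and Weights:} Let $\delta=10^{-5}$. An item is {\em large} if its size exceeds $\frac12$, {\em tiny} if its size is at most $\delta$, and {\em big} otherwise. Let $L$ be the set of large items. An item has {\em class} $k$ if its size lies in $(\frac1{k+1},\frac1k]$. A big item $\ell$ of class $k$ has {\em weight}
\begin{equation}
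\label{eq:weight}
w(\ell)=s(\ell)+\frac1{k(k+1)}<\Big(1+\frac1k\Big)s(\ell).
\end{equation}
The weight of a tiny item is its size. For a set $Y$, let $\wb(Y)$ be the weight of its big items and $\st(Y)$ the size of its tiny items.

\smallskip
\noindent{\bf Subroutines:} Algorithm $\textsf{ColorSets}(J)$ colors $G[J]$ optimally and packs each color class by First-Fit Decreasing. The next bound is essentially from~\cite{EL08}, and the lemma after it is the single-bin argument of~\cite{DS23}.

\begin{lemma}
\label{lem:color}
If $J\subseteq I\setminus L$, then $\textnormal{\textsf{ColorSets}}(J)$ uses at most $\chi(G)+w(J)+\delta\cdot s(J)$ bins.
\end{lemma}

\begin{lemma}
\label{lem:fill}
Let $Y$ be a feasible set without tiny items, and let $F$ be a set of tiny items. A polynomial-time algorithm $\textnormal{\textsf{Fill}}(Y,F)$ returns a feasible set $Y\cup F'$ with $F'\subseteq F$, such that $s(F')\ge s(F^*)-\delta$ for every $F^*\subseteq F$ for which $Y\cup F^*$ is feasible.
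\end{lemma}

\section{Approximations for Perfect and Bipartite Graphs}
\label{sec:alg}

By Lemma~\ref{lem:color}, once $\chi(G)$ bins are paid for, an item that is left to \textsf{ColorSets} costs about its weight. We reduce this cost in two phases. For the analysis, fix an optimal packing. Let $\cO$ be the set of its bins that have no large item, so that $\OPT=|L|+|\cO|$. Let $O$ be the union of these bins, and let $O'=I\setminus(L\cup O)$.

The first phase keeps a feasible set $A_\ell\ni\ell$ for each large item $\ell$. A tiny item lies in at most one of these sets, but a big item $v$ may lie in any number $n_v$ of them. Let
\[
p=\frac{24}{65},\qquad (\gamma_0,\gamma_1,\gamma_2,\gamma_3)=\frac1{65}(41,17,10,6),\qquad \gamma_i=0\ \text{ for } i\ge4 .
\]
Algorithm~\ref{alg:large} increases the potential
\[
\Phi=\sum_{v\text{ big}}w(v)\sum_{i<n_v}\gamma_i+\frac12\sum_{\ell\in L}\st(A_\ell).
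\]

\begin{algorithm}[h]
\caption{\textsf{FillLarge}}
\label{alg:large}
\begin{algorithmic}[1]
\State Set $A_\ell\leftarrow\{\ell\}$ for all $\ell\in L$.
\State A {\em move} picks $\ell\in L$ and a set $Y$ of big items with $Y\cup\{\ell\}$ feasible. It replaces $A_\ell$ by $\textsf{Fill}(Y\cup\{\ell\},F)$, where $F$ is the set of tiny items that lie in no other set.
\State While some move increases $\Phi$ by more than $\delta$, perform it.
\State Delete repeated copies of big items and return the bins $(A_\ell)_{\ell\in L}$.
\end{algorithmic}
\end{algorithm}

Let $C_1$ be the set of items packed by this phase. The next lemma bounds the weight of $O'$ that is left out, in terms of what was taken from $O$ instead.

\begin{lemma}
\label{lem:large}
Algorithm~\ref{alg:large} runs in polynomial time, and
\[
w(O'\setminus C_1)\le(0.268+2\delta)|L|+(1-p)\,\wb(O\cap C_1)+\tfrac12\,\st(O\cap C_1).
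\]
\end{lemma}

The second phase opens bins of weight greater than $1$. A new bin may take big items from existing bins. Each bin has a few items, its anchors, whose loss causes it to be discarded.

\begin{definition}
Let $B$ be a feasible set without a large item. If $B$ has two items of class $2$, they are its {\em anchors} and $\kappa(B)=\frac53$. Otherwise its anchors are its items of classes $2$ and $3$, and $\kappa(B)$ is their number. The other big items of $B$ are {\em loose}. Let $V(B)$ be the weight of the loose items, and let $a(B)$ be the weight of the anchors plus $\frac57\st(B)$. If $B$ has an anchor, its {\em potential} is
\[
P(B)=\int_0^1x^{\kappa(B)-1}\big(a(B)+xV(B)-1\big)^+dx .
\]
Otherwise $P(B)=0$.
\end{definition}

In the analysis, $\kappa(B)$ bounds the number of times $B$ is discarded. Inserting two bins at once is what allows the value $\frac53$ in place of $2$.

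\begin{algorithm}[h]
\caption{$\textsf{OpenBins}(C_1)$}
\label{alg:open}
\begin{algorithmic}[1]
\State Set $\cB\leftarrow\emptyset$.
\State A {\em move} picks disjoint feasible sets $Y_1,Y_2$ of big items outside $C_1$, possibly empty. Let $F$ be the set of tiny items that are neither in $C_1$ nor in a bin of $\cB$. The move discards the bins that have an anchor in $Y_1\cup Y_2$, and deletes $Y_1\cup Y_2$ from the other bins. It then adds $\textsf{Fill}(Y_1,F)$ and $Y_2$, and discards all bins of potential $0$.
\State While some move increases $\sum_{Y\in\cB}P(Y)$ by more than $\delta$, perform it.
\State Return $\cB$.
\end{algorithmic}
\end{algorithm}

Let $\cB$ be the output of Algorithm~\ref{alg:open}, and let $C_2$ be the union of its bins. For $B\in\cO$, let $B^\circ$ be the set of big items in $B\setminus C_1$. Let $B^\bullet$ consist of $B^\circ$ and the tiny items in $B\setminus(C_1\cup C_2)$. Put $\theta_B=\frac23$ if $B^\circ$ has two items of class $2$, and $\theta_B=\frac56$ otherwise. Define
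\[
P^*(B)=\theta_B\,P(B^\bullet)+(1-\theta_B)\,P(B^\circ).
\]

\begin{lemma}
\label{lem:open}
Algorithm~\ref{alg:open} runs in polynomial time, and
\[
|\cB|\le w(C_2)-\tfrac27\,\st(C_2)-\sum_{B\in\cO}P^*(B)+2\delta|\cO|.
\]
\end{lemma}

These two lemmas reduce the analysis to a statement about a single optimal bin.

\begin{lemma}
\label{lem:bin}
Every $B\in\cO$ satisfies
\[
w(B)-p\,\wb(B\cap C_1)-\tfrac27\,\st\big(B\cap(C_1\cup C_2)\big)-P^*(B)\le1.2698 .
\]
\end{lemma}

\begin{algorithm}[h]
\caption{\textsf{LocalBPC}}
\label{alg:main}
\begin{algorithmic}[1]
\State $\cA\leftarrow\textsf{FillLarge}$. Let $C_1$ be the set of items in $\cA$.
\State $\cB\leftarrow\textsf{OpenBins}(C_1)$. Let $C_2$ be the set of items in $\cB$.
\State Return the bins of $\cA$, $\cB$ and $\textsf{ColorSets}(I\setminus(C_1\cup C_2))$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:alg}
On perfect conflict graphs, Algorithm~\ref{alg:main} runs in polynomial time and uses at most $1.27\cdot\OPT+\chi(G)$ bins. In particular, it is a $2.27$-approximation for perfect graphs and an asymptotic $1.27$-approximation for bipartite graphs.
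\end{theorem}

\section{Asymptotic Hardness for Perfect Graphs}
\label{sec:hard}

This section does not use the notation of Section~\ref{sec:alg}. Fix a constant $\eps\le\frac18$ such that $1/\eps$ is a power of two, and let $h=4/\eps^2$. Hidden constants may depend on $\eps$, and inputs are assumed to be sufficiently long.

A {\em label cover} instance is a bipartite graph with left side $V$, two alphabets, and a map $\pi_{vu}$ from left labels to right labels for each edge $vu$. A labeling {\em satisfies} $vu$ if $\pi_{vu}$ maps the label of $v$ to the label of $u$.

\begin{lemma}[Moshkovitz and Raz~\cite{MR10}]
\label{lem:mr}
For every constant $\zeta>0$, a \textnormal{3SAT} formula of length $n_0$ can be mapped in polynomial time to a biregular label cover instance with $n_0^{1+o(1)}$ vertices, constant degrees and constant alphabets, with the following property. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a $\zeta$ fraction of them.
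\end{lemma}

We call these the {\em yes case} and the {\em no case}, and take $\zeta=\eps/(2h)$. By taking disjoint copies and repeating labels, assume that $|V|\ge n_0$ and that the left alphabet is $\{0,1\}^{d_0}$. Let
\[
d=d_0+\log h,\qquad k=\lfloor|V|^{1/(100d)}\rfloor .
\]
Color $V$ with $O(1)$ colors so that vertices with a common neighbor have different colors. Cut each color class into {\em groups} of $k^{10}$ vertices, and delete the $O(k^{10})$ vertices left over. In the no case, every labeling now satisfies at most an $\eps/h$ fraction of the edges. Let $n$ be the number of remaining left vertices, and let $K=n/k^{10}$ be the number of groups. We also split these vertices arbitrarily into $k$ equal {\em blocks}.

\smallskip
\noindent{\bf Covering:} The blocks give a maximum coverage instance, as in~\cite{F98,CGKLL19}.

\begin{lemma}
\label{lem:cover}
In time $2^{O(n/k)}$ one can construct a set $\Omega$ of size $O(n)$, and a subset $\Omega_{i,\sigma}$ for each block $i$ and each labeling $\sigma$ of that block, such that the following hold.
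\begin{enumerate}
\item The $k$ subsets given by a labeling that satisfies all edges partition $\Omega$ into equal parts.
\item In the no case, any $xk$ of the subsets leave at least an $e^{-x}-\eps(1+x)$ fraction of $\Omega$ uncovered, for every $x\ge0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Hiding:} A labeling of a group is a vector $\tau\in\FF_2^\nu$, where $\nu=d_0k^{10}$. Let $\FF\supseteq\FF_2$ be the field with $1/\eps$ elements. Let $\cP$ be the space of functions $\FF_2^\nu\to\FF$ spanned over $\FF$ by the monomials of degree at most $d$. Choose $r$ such that $q=|\FF|^r$ satisfies $k^8\le q<k^8/\eps$. For $X\in\cP^r$ we have $X(\tau)\in\FF^r$. Define
\[
T=[K]\times\Omega\times\cP^r,\qquad b=Kkq=\Theta(n/k).
\]
A {\em slot} of group $g$ is a triple $(g,i,c)\in[K]\times[k]\times\FF^r$, so there are $b$ slots in all. A {\em candidate} is a slot $(g,i,c)$ together with a labeling $\sigma$ of block $i$ and a labeling $\tau$ of group $g$. It {\em covers} the elements $(g,\omega,X)\in T$ with $\omega\in\Omega_{i,\sigma}$ and $X(\tau)=c$.

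Let $\Pi$ contain one nonzero vector from each one-dimensional subspace of $\FF^r$. Then $|\Pi|\ge\eps q$. A {\em seed} consists of $\lambda\in\Pi$, $y\in\cP$, and a sequence of $q^2$ pairs $(\omega,X)\in\Omega\times\cP^r$ with $\lambda\cdot X=y$. When a seed is assigned to group $g$, we call the elements $(g,\omega,X)$ {\em samples}.

Let $\cZ$ be a sample space that assigns uniform, pairwise independent seeds to the $K$ groups. To obtain it, identify the seeds with the elements of a cyclic group, draw $\lceil\log(K+1)\rceil$ of them independently, and use the sums of distinct nonempty subsets. A seed has $O(q^2\nu^d\log n)$ bits, so a point of $\cZ$ has $O(\sqrt n)$ bits.

For every $\tau$, the values $X(\tau)$ of the samples of a group lie in one affine hyperplane of $\FF^r$. The next lemma says that, nevertheless, the samples can be made to hit any set of density about $1/b$.

\begin{lemma}
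\label{lem:hide}
Let $R\subseteq T$ with $\eps/b\le|R|/|T|\le4/b$. One of the following holds, where probabilities are over $\cZ$ and the $o(1)$ terms depend only on $n$ and $\eps$.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$, the set $R$ contains a sample.
\item[(b)] There are a group $g$ and a nonzero linear map $\varphi:\cP\to\FF$ with the following property. For each $E\in\cP$ with $\varphi(E)\ne0$, with probability $1-o(1)$ there are a sample $(g,\omega,X)$ and a vector $c\in\FF^r$ such that $(g,\omega,X+cE)\in R$.
\end{enumerate}
\end{lemma}

\noindent{\bf Tests:} We apply case (b) with functions $E$ of which only a few can be nonzero at a satisfying labeling. An {\em event} of group $g$ is a function in $\cP$ given in one of two forms.
\begin{itemize}
\item $m(\tau)\cdot\one[\tau(v)=a]$, where $m$ is a monomial of degree at most $\log h$, $v$ is a vertex of the group, and $a$ is a left label.
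\item $m(\tau)\cdot\one[A\tau=a]$, where $m$ is a monomial of degree at most $d_0$, $A\in\FF_2^{\log h\times\nu}$ and $a\in\FF_2^{\log h}$.
\end{itemize}
Two events of the first form are {\em exclusive} if their vertices $v,v'$ have a common neighbor $u$ with $\pi_{vu}(a)\ne\pi_{v'u}(a')$. Two events of the second form are exclusive if they have the same group and matrix, and $a\ne a'$. At a labeling that satisfies all edges, two exclusive events cannot both equal $1$.

\begin{definition}
A {\em test} consists of the following.
\begin{enumerate}
\item A point of $\cZ$, and a list of $\lceil2h\ln n\rceil$ matrices.
\item At most $2b$ {\em chosen} samples, and at most $\eps K$ {\em free} groups.
\item At most $2b/\eps$ {\em entries}. An entry has a group $g$ and an event $E$ of $g$, whose matrix (if any) is in the list. It also has either a slot of $g$, or a sample $(g,\omega,X)$ and a vector $c\in\FF^r$.
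\item A partition of the entries of non-free groups into at most $\eps b$ {\em bundles}, such that the events within a bundle are pairwise exclusive.
\end{enumerate}
The test {\em marks} its chosen samples, and the element $(g,\omega,X+cE)$ of each entry that has a sample. It {\em rejects} a candidate with group labeling $\tau$ if the candidate covers no marked element, and some entry has the candidate's slot and $E(\tau)=1$.
\end{definition}

A test is described by $O(\sqrt n+b\log n)$ bits. Hence all tests can be listed in time $2^{O(n\log n/k)}$.

\smallskip
\noindent{\bf The Instance:} Identify the pairs $(\sigma,\tau)\in\{0,1\}^{d_0n/k}\times\FF_2^\nu$ with the elements of a cyclic group $\mathbb Z_J$. For each slot and each $z\in\mathbb Z_J$ there is a large item of size $\frac{1+\eps}2$. The other items form $J$ {\em cells}, indexed by $j\in\mathbb Z_J$. Cell $j$ regards the large item of a slot and $z$ as the candidate with that slot and labels $z-j$. Similar shifts appear in~\cite{KLMM08}.

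Each cell contains a copy of $T$, in which every element has size $\frac{(1-\eps)b}{2|T|}$. For each test, it also contains a clique of $(1-3\eps)b$ items of size $0$. The remaining conflicts are these.
\begin{itemize}
\item Any two items in different cells conflict.
\item In each cell, an element of $T$ conflicts with the large items that do not cover it.
\item In each cell, the items of a test conflict with the elements that it marks and with the large items that it rejects.
\end{itemize}
The instance can be built in time $2^{O(n\log n/k)}$, and it has the following properties.

\begin{lemma}
\label{lem:perfect}
The conflict graph is perfect.
\end{lemma}

\begin{lemma}
\label{lem:yes}
In the yes case, $\OPT=bJ$.
\end{lemma}

\begin{lemma}
\label{lem:no}
In the no case, $\OPT\ge\big(2+\frac1{2e}-9\eps\big)bJ$.
\end{lemma}

\begin{theorem}
\label{thm:hard}
Let $\alpha<2+\frac1{2e}$. If \textnormal{BPC} on perfect graphs has an asymptotic $\alpha$-approximation, then for some $\beta<1$, \textnormal{3SAT} formulas of length $n_0$ can be decided in time $2^{O(n_0^\beta)}$.
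\end{theorem}

\section{Discussion}
\label{sec:discussion}

Under our assumption on 3SAT, the best ratio for BPC on perfect graphs lies in $[2+\frac1{2e},\,2.27]$. Closing this gap remains open. Our first phase guarantees only half of the tiny items that belong with large items, while the reduction allows a $1-\frac1e$ fraction. Any improvement below $\frac94$ along these lines has to address this point.

Our reduction takes subexponential time, and we do not know whether a lower bound above $2$ follows from $\textnormal{P}\ne\textnormal{NP}$. We also made no attempt to reduce the running time of the algorithm, which is $|I|^{O(1/\delta)}$ times a polynomial in the input length.

\appendix

\section{Related Work}
\label{sec:related}

Jansen and \"Ohring~\cite{JO97} obtained ratio $2.7$ for perfect graphs by packing the color classes separately. Epstein and Levin~\cite{EL08} introduced the weights~\eqref{eq:weight} and a matching step. They reached $\frac52$ for perfect graphs, $\frac73$ for a subclass that includes chordal graphs, and $\frac74$ for bipartite graphs. The last ratio was reduced to $\frac53$ in~\cite{DS23,HZDCX25}. Jansen~\cite{J99} gave an asymptotic approximation scheme for graphs of bounded degeneracy.

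Besides the ratios quoted in Section~\ref{sec:intro}, Doron-Arad and Shachnai~\cite{DS23} ruled out asymptotic approximation schemes for bipartite and split graphs. They also proved an asymptotic lower bound of $\frac32$ for complete multipartite graphs. Their maximization step invokes the separable assignment framework~\cite{FGMS11}, which calls a single-bin algorithm with arbitrary profits. We do not use that step, and we only need the case of Lemma~\ref{lem:fill}, in which profit equals size.

Forcing two kinds of load apart, although the optimum handles them together, is also the idea behind Svensson's conditional lower bound of $2$ for scheduling with precedence constraints~\cite{S11}.

\section{Omitted Proofs from Section~\ref{sec:prelim}}
\label{app:prelim}

\noindent{\bf Proof of Lemma~\ref{lem:color}:}
Let $w'(\ell)=s(\ell)+\frac1{k(k+1)}$ for every item of class $k$, tiny or not, and let $w'(\ell)=0$ if $s(\ell)=0$. A tiny item of positive size has class at least $1/\delta$, so $w'(J)\le w(J)+\delta s(J)$. It suffices to show that if First-Fit Decreasing packs a color class in $N\ge2$ bins, then that class has $w'$-weight at least $N-1$.

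Suppose that the last bin is opened by an item of class $K$, and ignore all later items. This item has weight more than $1/K$. Consider any other bin, opened by an item of class $k$. If the next bin is also opened by an item of class $k$, then our bin holds $k$ items of class $k$, and its weight exceeds $1$.

Otherwise $k<K$, and there is at most one such bin for each $k$. Its size exceeds $1-\frac1K$, and each of its items satisfies $w'(\ell)\ge\frac{K+2}{K+1}s(\ell)$. For its first item, this inequality has slack at least $\frac1{k(k+1)}-\frac1{k(K+1)}$. The weight of the bin is therefore at least
\[
1-\frac2{K(K+1)}+\frac{K-k}{k(k+1)(K+1)} .
\]
This is at least $1$ if $2k<K$. At most $K/2$ values of $k$ remain, so the total deficit of these bins is at most $\frac1{K+1}$. The item in the last bin makes up for it. $\blacksquare$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:fill}:}
Among the items of $F$ with no neighbor in $Y$, find an independent set of maximum total size by Lemma~\ref{lem:gls}. Remove its items one at a time until it fits with $Y$. If nothing is removed, then $s(F')\ge s(F^*)$. Otherwise $s(F')>1-s(Y)-\delta\ge s(F^*)-\delta$. $\blacksquare$

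\section{Omitted Proofs from Section~\ref{sec:alg}}
\label{app:alg}

A feasible set has at most $1/\delta$ big items, so each search has polynomially many moves. Both potentials are rational numbers that can be computed exactly. (When $\kappa(B)=\frac53$ we have $a(B)>1$, and $P(B)=\frac35(a(B)-1)+\frac38V(B)$.) They are nonnegative, are bounded by $O(|I|)$, and grow by more than $\delta$ in each step. Hence both searches run in polynomial time.

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:large}:}
Consider the final sets, before repeated copies are deleted. For $\ell\in L$, let $B_\ell$ be the optimal bin of $\ell$, and try the move that gives $\ell$ the big items of $B_\ell$. This move gains at most $\delta$. Since the $\gamma_i$ are non-increasing, Lemma~\ref{lem:fill} gives
\[
\sum_{\text{big }v\in B_\ell}\gamma_{n_v}w(v)+\tfrac12\st(B_\ell\setminus C_1)\le\sum_{\text{big }v\in A_\ell}\gamma_{n_v-1}w(v)+\tfrac12\st(A_\ell)+2\delta .
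\]
Sum over $\ell$, and move all terms except $2\delta|L|$ to the left. The weights of the items then have the following coefficients.
\begin{itemize}
\item A big item $v\in O'$ has coefficient $\gamma_{n_v}-n_v\gamma_{n_v-1}$. This equals $1-p$ if $n_v=0$, equals $-p$ if $1\le n_v\le4$, and equals $0$ otherwise. It is thus at least $\one[v\notin C_1]-p$.
\item A tiny item $v\in O'$ has coefficient $\one[v\notin C_1]-\frac12$.
\item An item of $O\cap C_1$ has coefficient $-n_v\gamma_{n_v-1}\ge-(1-p)$ if it is big, and $-\frac12$ if it is tiny. Items of $O\setminus C_1$ do not appear.
\end{itemize}
Therefore,
\[
w(O'\setminus C_1)\le p\,\wb(O')+\tfrac12\st(O')+(1-p)\wb(O\cap C_1)+\tfrac12\st(O\cap C_1)+2\delta|L| .
\]
By \eqref{eq:weight}, a big item of class at least $3$ has $p\,w(v)\le\frac{32}{65}s(v)\le\frac12s(v)$. An item of class $2$ has $p\,w(v)-\frac12s(v)\le\frac p2-\frac16=\frac7{390}$. Each set $B_\ell\setminus\{\ell\}$ has size less than $\frac12$, and so it has at most one item of class $2$. Hence
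\[
p\,\wb(O')+\tfrac12\st(O')\le\big(\tfrac14+\tfrac7{390}\big)|L|\le0.268\,|L| . \qquad\blacksquare
\]

\noindent{\bf Proof of Lemma~\ref{lem:open}:}
For a final bin $Y\in\cB$, let
\[
\lambda(Y)=\int_0^1x^{\kappa(Y)}\,\one[a(Y)+xV(Y)>1]\,dx .
\]
Since $P(Y)>0$, we have $a(Y)+V(Y)>1$. Integration by parts gives
\begin{equation}
\label{eq:parts}
\kappa(Y)P(Y)+\lambda(Y)V(Y)=a(Y)+V(Y)-1=w(Y)-\tfrac27\st(Y)-1 .
\end{equation}
A move that takes an anchor of $Y$ loses $P(Y)$ on this bin. A move that takes only loose items of $Y$, of weight $V'$, leaves its anchors unchanged and loses at most $\lambda(Y)V'$.

Call $Y\in\cB$ a {\em link} between distinct bins $B_1,B_2\in\cO$ if it has an anchor of class $2$ in each of them. Let $\deg(B)$ be the number of links at $B$. It is at most the number of items of class $2$ in $B^\circ$. Consider the following moves, with multipliers.
\begin{itemize}
\item For each link between $B_1$ and $B_2$, take $(B_1^\circ,B_2^\circ)$ and $(B_2^\circ,B_1^\circ)$, each with multiplier $\frac16$.
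\item For each $B\in\cO$, take $(B^\circ,\emptyset)$ with multiplier $1-\frac13\deg(B)$.
\end{itemize}

Each $B^\circ$ is inserted with total multiplier $1$. It comes first in its move with total multiplier $1-\frac16\deg(B)\ge\theta_B$. In that case, by Lemma~\ref{lem:fill}, the filled bin has potential at least $P(B^\bullet)-\delta$. As $P(B^\bullet)\ge P(B^\circ)$, the inserted bins contribute at least $\sum_BP^*(B)-\delta|\cO|$ in total.

Each big item is taken with total multiplier at most $1$. We claim that the moves that take an anchor of $Y$ have total multiplier at most $\kappa(Y)$. This is clear if $\kappa(Y)$ is the number of anchors. If $Y$ is a link, then moves of total multiplier at least $\frac13$ take both anchors, so the total is at most $2-\frac13$. If $\kappa(Y)=\frac53$ and $Y$ is not a link, then its anchors meet at most one bin of $\cO$, so the total is at most $1$.

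By \eqref{eq:parts}, the total loss is at most $w(C_2)-\frac27\st(C_2)-|\cB|$. No move gains more than $\delta$, and the multipliers sum to at most $|\cO|$. The lemma follows. $\blacksquare$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:bin}:}
Denote the left side by $c(B)$. If $B$ has no anchor, then $c(B)\le w(B)\le\frac54$ by \eqref{eq:weight}.

Suppose that an anchor of $B$ lies in $C_1$. If $B$ has two items of class $2$, then $w(B)\le1+\frac13+\frac13\cdot\frac13$, and $c(B)\le\frac{13}9-\frac p2<1.26$. Otherwise $w(B)\le1+\frac16+\frac13\cdot\frac23$, and $c(B)\le\frac{25}{18}-\frac p3<1.266$.

In the remaining case, $B$, $B^\circ$ and $B^\bullet$ have the same set $A$ of anchors and the same value $\kappa$. For $x_0\in[0,1]$, let $\alpha=\int_{x_0}^1x^{\kappa-1}dx$ and $\beta=\int_{x_0}^1x^\kappa dx$. Restricting the integral in $P$ to $[x_0,1]$ and dropping the positive part gives
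\[
P^*(B)\ge\alpha\,(w(A)-1)+\beta\,V(B^\circ)+\tfrac57\theta_B\,\alpha\,\st(B^\bullet).
\]
Let $c_1=1-\min\{p,\beta\}$ and $c_2=1-\min\{\frac27,\frac57\theta_B\alpha\}$. Then
\begin{equation}
\label{eq:linear}
c(B)\le1+(1-\alpha)(w(A)-1)+c_1V(B)+c_2\,\st(B).
\end{equation}
We use the following values, where $c_3=\max\{1-\alpha,\frac54c_1,c_2\}$.
\[
\begin{array}{c|ccccccc}
\kappa&\theta_B&x_0&\alpha&\beta&c_1&c_2&c_3\\\hline
1&5/6&3/5&2/5&8/25&17/25&16/21&17/20\\
2&5/6&0&1/2&1/3&2/3&5/7&5/6\\
3&5/6&0&1/3&1/4&3/4&101/126&15/16\\
5/3&2/3&0&3/5&3/8&41/65&5/7&41/52
\end{array}
\]

Let $w_0=\sum\frac1k$ and $s_0=\sum\frac1{k+1}$, where $k$ runs over the classes of the anchors. Then $w(A)-w_0=s(A)-s_0\ge0$. If every loose item has class at least $4$, then \eqref{eq:weight} and \eqref{eq:linear} give
\[
c(B)\le1+(1-\alpha)(w_0-1)+c_3(1-s_0).
\]
The possible classes of the anchors yield these bounds, all below $1.268$.
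\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\text{classes}&(2)&(3)&(2,3)&(3,3)&(2,3,3)&(3,3,3)&(2,2)\\\hline
\text{bound}&\frac{19}{15}&\frac{99}{80}&\frac{91}{72}&\frac54&\frac{365}{288}&\frac{79}{64}&\frac{197}{156}
\end{array}
\]

Otherwise $B$ has two anchors of class $2$ and a loose item of class $3$. Their sizes exceed $\frac13,\frac13,\frac14$, which leaves at most $\frac1{12}$ of further size. In particular, every other big item has class at least $12$. In \eqref{eq:linear}, each unit of the further size costs at most $\max\{\frac25,\frac{41}{65}\cdot\frac{13}{12},\frac57\}=\frac57$. Hence
\[
c(B)\le1+\tfrac{41}{65}\cdot\tfrac13+\tfrac57\cdot\tfrac1{12}<1.2698 . \qquad\blacksquare
\]

\noindent{\bf Proof of Theorem~\ref{thm:alg}:}
By Lemmas~\ref{lem:color} and~\ref{lem:open}, and since $s(I)\le\OPT$, the number of bins is at most
\[
\chi(G)+|L|+w(O'\setminus C_1)+w(O\setminus C_1)-\tfrac27\st(C_2)-\sum_{B\in\cO}P^*(B)+2\delta|\cO|+\delta\cdot\OPT .
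\]
By Lemma~\ref{lem:large},
\[
w(O'\setminus C_1)+w(O\setminus C_1)\le(0.268+2\delta)|L|+w(O)-p\,\wb(O\cap C_1)-\tfrac12\st(O\cap C_1).
\]
Applying Lemma~\ref{lem:bin} to each bin of $\cO$, we obtain the bound
\[
\chi(G)+1.268\,|L|+1.2698\,|\cO|+3\delta\cdot\OPT\le\chi(G)+1.27\cdot\OPT .
\]
Finally, $\chi(G)\le\OPT$ always holds, and $\chi(G)\le2$ for bipartite graphs. $\blacksquare$

\section{Omitted Proofs from Section~\ref{sec:hard}}
\label{app:hard}

\noindent{\bf Proof of Lemma~\ref{lem:cover}:}
Let $u$ be the right endpoint of a uniform edge. Independently for each right label $a$, let $v_a$ be a uniform neighbor of $u$. Since degrees and alphabets are bounded, the distribution of $(u,(v_a)_a)$ is uniform on a multiset $\Omega$ of size $O(n)$. Put an element in $\Omega_{i,\sigma}$ if, for some $a$, the vertex $v_a$ lies in block $i$ and $\pi_{v_au}(\sigma(v_a))=a$.

Under a labeling that satisfies all edges, an element is covered exactly by the block of $v_a$, where $a$ is the label of $u$. This vertex is uniform because all left degrees are equal. This proves the first part.

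For the second part, let $\Lambda_v$ be the set of labels that the chosen subsets give to $v$. The average size of $\Lambda_v$ is at most $x$. Let $p_a(u)$ be the fraction of neighbors $v$ of $u$ with $a\in\pi_{vu}(\Lambda_v)$. Put $S(u)=\sum_ap_a(u)$ and $M(u)=\max_ap_a(u)$. Then $\EE S\le x$. Since $1-t\ge e^{-t}(1-t^2)$ for $t\in[0,1]$, an element with right vertex $u$ is uncovered with probability
\[
\prod_a(1-p_a(u))\ge e^{-S(u)}\big(1-M(u)S(u)\big)\ge e^{-S(u)}-M(u).
\]

Give $u$ a label that attains $M(u)$, and give $v$ a random label from $\Lambda_v$ if this set is nonempty. At most an $\eps x$ fraction of the left vertices have $|\Lambda_v|>1/\eps$. So this labeling satisfies, in expectation, at least an $\eps(\EE M-\eps x)$ fraction of the edges. This fraction is at most $\eps/h\le\eps^2$, and thus $\EE M\le\eps(1+x)$. By convexity, $\EE e^{-S}\ge e^{-x}$. $\blacksquare$

\medskip
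\noindent{\bf Proof of Lemma~\ref{lem:hide}:}
Norms are taken under the uniform distribution. For $f:\cP^r\to[0,1]$ with mean $\mu$, and for $\lambda\in\Pi$, let
\[
f_\lambda(y)=\EE[f(X)\mid\lambda\cdot X=y]-\mu .
\]
The variables $\lambda\cdot X$, for $\lambda\in\Pi$, are pairwise independent. Bessel's inequality therefore gives
\begin{equation}
\label{eq:bessel}
\sum_{\lambda\in\Pi}\|f_\lambda\|_2^2\le\mu .
\end{equation}
Let $f_g(X)$ be the fraction of $\omega\in\Omega$ with $(g,\omega,X)\in R$. Let $\eta_g=\EE f_g$ and $\eta=\sum_g\eta_g$. Then $\frac\eps{kq}\le\eta\le\frac4{kq}\le\frac1q$. Set $\theta=k^{-4}$, so that $q\ge\theta^{-2}$. For a linear map $\varphi:\cP\to\FF$, we define $\varphi(X)\in\FF^r$ coordinatewise.

Suppose first that $\EE[f_g\mid\varphi(X)=c_0]>\theta$ for some $g$, some $\varphi\ne0$ and some $c_0$. Let $\varphi(E)\ne0$. The map $X\mapsto X+\frac{c_0-\varphi(X)}{\varphi(E)}E$ sends the uniform distribution to the uniform distribution on $\{X:\varphi(X)=c_0\}$. So the pairs $(\omega,X)$ of group $g$ that it sends into $R$ have density $\mu>\theta$. The fraction of the samples of $g$ that are such pairs has mean $\mu$. By \eqref{eq:bessel}, its variance is at most $\mu/|\Pi|+\mu/q^2$. By Chebyshev's inequality it is zero with probability $O(1/(q\theta))=o(1)$, and (b) holds.

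From now on, assume that all these conditional expectations are at most $\theta$. We prove (a).

\begin{claim}
Let $f=f_g$ and $\mu=\eta_g$. Let $t_\lambda=\min\{f_\lambda,\eta\}$ and $W=\sum_{\lambda}\EE[t_\lambda f_\lambda]$. Then $W=O(\theta^{1/3}\mu)$.
\end{claim}

\begin{proof}
We may assume $\mu>0$. We have $|t_\lambda|\le\eta$ and $t_\lambda^2\le t_\lambda f_\lambda\le f_\lambda^2$, so $\sum_\lambda\|t_\lambda\|_2^2\le W\le\mu$.

The characters of $\cP$ are the functions $\chi_\varphi(y)=(-1)^{\operatorname{Tr}\varphi(y)}$, where $\operatorname{Tr}:\FF\to\FF_2$ is the trace. For $\varphi\ne0$, the functions $\chi_\varphi(\lambda\cdot X)$ with $\lambda\in\Pi$ are distinct characters of $\varphi(X)$. Hence
\[
\sum_\lambda\hat f_\lambda(\varphi)^2\le\big\|\EE[f\mid\varphi(X)]\big\|_2^2\le\theta\mu .
\]
Let $w_\varphi=\sum_\lambda\hat t_\lambda(\varphi)^2$, so that $\sum_\varphi w_\varphi\le W$. Call $\varphi\ne0$ {\em popular} if $w_\varphi>4\theta\mu$. There are at most $\frac1{4\theta}$ popular maps. By Cauchy--Schwarz, each of them contributes at most $w_\varphi/2$ to
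\[
W=\sum_{\varphi\ne0}\sum_\lambda\hat t_\lambda(\varphi)\hat f_\lambda(\varphi).
\]
Obtain $\psi_\lambda$ from $t_\lambda$ by deleting the constant character and the popular ones, and let $\psi(X)=\sum_\lambda\psi_\lambda(\lambda\cdot X)$. Then $\EE[f\psi]\ge W/2$. Every Fourier coefficient of $t_\lambda$ is at most $\eta$ in absolute value, so $\|\psi_\lambda\|_\infty\le\eta(2+\frac1{4\theta})\le\eta/\theta\le\theta$.

We now bound $\|\psi^2\|_2$. The characters of $\cP^r$ are indexed by the tensors in $\FF^r\otimes\cP^*$, and $\chi_\varphi(\lambda\cdot X)$ has index $\lambda\otimes\varphi$. Expand $\psi^2$ as a sum over pairs $(\lambda,\varphi),(\lambda',\varphi')$. Such a pair contributes to the index $\lambda\otimes\varphi+\lambda'\otimes\varphi'$. We split the sum into three parts.
\begin{enumerate}
\item $\lambda=\lambda'$. This part is $\sum_\lambda\psi_\lambda(\lambda\cdot X)^2$. By pairwise independence, its squared norm is at most $W^2+\theta^2W$.
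\item $\lambda\ne\lambda'$, and $\varphi,\varphi'$ lie in the same one-dimensional subspace $\ell$. The index is then one of fewer than $q$ nonzero tensors in $\FF^r\otimes\ell$. Let $w_\ell$ be the sum of $w_\varphi$ over the nonzero $\varphi\in\ell$ that are not popular, so that $w_\ell=O(\theta\mu)$. By Cauchy--Schwarz, each of these indices has a coefficient of absolute value at most $w_\ell$. Different subspaces give different indices. The squared norm of this part is thus at most $q\sum_\ell w_\ell^2=O(q\theta\mu W)$.
\item $\lambda\ne\lambda'$, and $\varphi,\varphi'$ are linearly independent. The index has rank two. It determines the span of $\lambda,\lambda'$, and then $\lambda,\lambda'$ determine $\varphi,\varphi'$. So it arises from $O(1)$ pairs, and the squared norm of this part is $O(W^2)$.
\end{enumerate}
Since $W\le\mu\le1/q\le\theta$, we get $\EE\psi^4=O(\theta W)$. H\"older's inequality gives $W/2\le\mu^{3/4}(\EE\psi^4)^{1/4}$. Thus $W^4=O(\mu^3\theta W)$, as claimed. \qed
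\end{proof}

Let $W_g$ be the value of $W$ for group $g$. Let $(\lambda,y)$ be taken from the seed of $g$, and put $D_g=(f_g)_\lambda(y)$ and $D_g'=\min\{D_g,\eta\}$. We have $\EE D_g=0$, $\eta(D_g-D_g')\le D_gD_g'$ and $D_g'^2\le D_gD_g'$. Therefore
\[
\EE D_g'\ge-\frac{W_g}{\eta|\Pi|},\qquad \operatorname{Var}D_g'\le\frac{W_g}{|\Pi|}.
\]
By the claim, $\sum_gW_g=O(\theta^{1/3}\eta)$. Also $1/|\Pi|=O(k\eta)$ and $k\theta^{1/3}=o(1)$. The seeds are pairwise independent, so $\sum_gD_g'$ has mean at least $-o(\eta)$ and variance $o(\eta^2)$. Hence $\sum_gD_g\ge-\eta/3$ with probability $1-o(1)$.

Let $N_g$ be the fraction of the samples of $g$ that lie in $R$. Given $(\lambda,y)$, its mean is $\eta_g+D_g$. So $\sum_g(N_g-\eta_g-D_g)$ has mean $0$ and variance at most $\eta/q^2=o(\eta^2)$. It follows that $\sum_gN_g\ge\eta/3>0$ with probability $1-o(1)$. $\blacksquare$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:perfect}:}
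Consider one cell together with the large items. Order these vertices as follows: first the large items, then the items of the tests, then the copy of $T$. Orient all edges forward. This orientation is transitive. Indeed, the items of a test have the same neighbors outside their clique, and a large item rejected by a test conflicts with every element marked by that test. So this subgraph is a comparability graph, which is perfect.

Now take any induced subgraph $G'$. Let $H_j$ be its part in cell $j$, and let $m=\sum_j\omega(H_j)$. Different cells are completely joined, so $\omega(G')\ge m$. The cells can be colored with $m$ colors and the large items with one more. We are therefore done if $\omega(G')>m$.

Otherwise, for each large item $\ell$ of $G'$ there is a cell $j$ such that $\ell$ is not adjacent to all vertices of any maximum clique of $H_j$. Assign $\ell$ to such a cell. The graph $H_j$ together with its assigned items is perfect and has clique number $\omega(H_j)$. Color these graphs optimally with disjoint palettes. This is a proper coloring of $G'$ with $m$ colors. $\blacksquare$

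\medskip
\noindent{\bf Proof of Lemma~\ref{lem:yes}:}
There are $bJ$ large items, so $\OPT\ge bJ$. Take a labeling that satisfies all edges, with restrictions $\sigma_i$ to the blocks and $\tau_g$ to the groups. For each cell $j$ and each slot $(g,i,c)$, open a bin with the large item that cell $j$ regards as the candidate with this slot and labels $(\sigma_i,\tau_g)$. Every large item is used once. Add to the bin the elements of cell $j$ that the candidate covers. By Lemma~\ref{lem:cover}, this splits each copy of $T$ into $b$ equal parts, and each bin has size $1$.

Fix a test in cell $j$. We count the bins of the cell that conflict with it. The free groups have at most $\eps b$ bins. Let $(\lambda_g,y_g)$ be taken from the seed of $g$. Every sample lies in a bin $(g,i,c)$ with $\lambda_g\cdot c=y_g(\tau_g)$, and there are $\eps b$ such bins. An entry with $E(\tau_g)=0$ rejects no candidate that we used, and the element it marks, if any, lies in the same bin as its sample. Each bundle has at most one entry with $E(\tau_g)=1$, and such an entry causes a conflict with at most one bin.

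In total, at most $3\eps b$ bins of the cell conflict with the test. Its $(1-3\eps)b$ items can be placed in distinct bins among the rest. Different tests of a cell do not conflict, so all tests can be placed. $\blacksquare$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:no}:}
Fix a packing. A bin contains items of at most one cell. Suppose that the items of cell $j$ occupy $x_jb$ bins with a large item and $z_jb$ bins without one. Then $\sum_jx_j\le J$, and the number of bins is at least $bJ+b\sum_jz_j$. We show that
\begin{equation}
\label{eq:cell}
z_j\ge1+\tfrac12e^{-x_j}-\eps(7+2x_j).
\end{equation}
The right side is convex and decreasing in $x_j$, so the lemma follows by summing over $j$.

Fix a cell, and write $x=x_j$. We may assume $x\le1/\eps$ and $z_j\le2$, since otherwise \eqref{eq:cell} is immediate. We refer to the $xb$ large items in the bins of the cell as its {\em used} candidates. Let $R\subseteq T$ be the set of elements that none of them covers.

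For fixed $g$ and $X$, consider the used candidates of group $g$ with $X(\tau)=c$. On average over $g$ and $X$, there are $xb/(Kq)=xk$ of them. By Lemma~\ref{lem:cover} and convexity, $|R|/|T|\ge e^{-x}-\eps(1+x)$. Hence $s(R)\ge\big(\frac12e^{-x}-\eps(1+x)\big)b$.

The set $R$ is packed in the at most $2b$ bins of the cell that have no large item. Call such a bin {\em heavy} if its part of $R$ has size at least $\eps$. The number $H$ of heavy bins satisfies
\begin{equation}
\label{eq:heavy}
H\ge s(R)-2\eps b\ge\big(\tfrac12e^{-x}-\eps(3+x)\big)b .
\end{equation}

\begin{claim}
Some test rejects all used candidates and marks elements in at least $H-\eps b$ heavy bins.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:hide} to the part of $R$ in each heavy bin. A bin in case (b) comes with a group $g$ and a map $\varphi$. We choose for it an event $E$ of $g$ with $\varphi(E)\ne0$. For each used candidate, we choose an event of its group with $E(\tau)=1$. There are at most $2b+b/\eps\le2b/\eps$ events to choose. For a bin in case (b), let $m$ be a monomial of least degree with $\varphi(m)\ne0$.

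{\em Candidates, and bins with $\deg m\le\log h$.} We call these {\em requests}. Each request determines a labeling of its group. For a candidate, it is its labeling $\tau$, and we set $m=1$. For a bin, we give each vertex $v$ a label $a$ with $\varphi(m\cdot\one[\tau(v)=a])\ne0$. Such a label exists because these functions lie in $\cP$ and sum to $m$. In both cases, every vertex $v$ of the group, with its label $a$, gives a suitable event $m\cdot\one[\tau(v)=a]$.

A request {\em offers} the value $\pi_{vu}(a)$ to each neighbor $u$ of such a vertex $v$. Vertices of a group have no common neighbor, so a request offers at most one value to each $u$. As long as some $u$ is offered $h$ distinct values, take $h$ requests that offer them. Give these requests the corresponding events, which are pairwise exclusive, and remove them as a bundle.

When this process stops, declare free the groups that still have a request, and give the remaining requests any suitable events. Label each free group by one of its remaining requests. Label each $u$ by a random value among the fewer than $h$ values still offered to it, if there are any. Every edge at a free group is then satisfied with probability at least $1/h$. As we are in the no case, at most $\eps K$ groups are free.

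{\em Bins with $\deg m>\log h$.} Obtain $m'$ from $m$ by deleting $\log h$ variables, so that $\deg m'\le d_0$. View the rows $A_i$ of a matrix $A$ as linear forms. Since $\varphi$ vanishes in degrees below $\deg m$, for every $a$ we have
\[
\varphi\big(m'\cdot\one[A\tau=a]\big)=\varphi\Big(m'\prod_{i=1}^{\log h}A_i\Big).
\]
The right side is $\FF_2$-linear in each row. It is nonzero when the rows are the deleted variables. So it is nonzero for at least a $1/h$ fraction of all matrices.

There are at most $2b\le n$ bins. By a union bound, some list of $\lceil2h\ln n\rceil$ matrices contains a suitable matrix for each of them. Split the bins that have the same group and matrix into bundles of size $h$, with at most one smaller bundle. Within each bundle, use distinct values of $a$.

Over both cases, the number of bundles is at most $\frac{2b}{\eps h}+O(K\log n)\le\eps b$.

The events were chosen without reference to $\cZ$. By Lemma~\ref{lem:hide}, at some point of $\cZ$ the conclusion of (a) or (b) holds for all but $\eps b$ heavy bins. Fix this point, and drop the bins that fail. For each remaining bin in case (a), choose a sample in its part of $R$. For each remaining bin in case (b), create an entry with its event that marks an element in its part of $R$. For each used candidate, create an entry with its slot and its event. This is a test. It marks only elements of $R$, so it rejects every used candidate. \qed
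\end{proof}

The $(1-3\eps)b$ items of this test lie in distinct bins of the cell. None of these bins contains a large item or a marked element. Thus $z_jb\ge(1-3\eps)b+H-\eps b$, and \eqref{eq:heavy} gives \eqref{eq:cell}. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:hard}:}
Choose $\eps$ such that $\alpha<2+\frac1{2e}-9\eps$. Build the instance of Section~\ref{sec:hard}, whose graph is perfect by Lemma~\ref{lem:perfect}, and run the assumed algorithm on it. The value $bJ$ tends to infinity with $n_0$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, for large $n_0$ the algorithm uses fewer than $(2+\frac1{2e}-9\eps)bJ$ bins exactly when the formula is satisfiable.

The total time is $2^{O(n\log n/k)}$. Since $n=n_0^{1+o(1)}$ and $k=\Theta(n^{1/(100d)})$, this is $2^{O(n_0^\beta)}$ for $\beta=1-\frac1{200d}$. $\blacksquare$

\end{document}
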